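\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\spnewtheorem{myclaim}{Claim}{\bfseries}{\itshape}

\begin{document}

\title{Extending Partial Orthogonal Drawings\\ with Few Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how many bends per edge are needed to extend a planar orthogonal drawing $\Gamma_H$ of a subgraph $H$ to the whole graph $G$. Let $N$ be the number of vertices and bends of $\Gamma_H$. Angelini, Rutter, and Sandhya proved that $270N$ bends per edge suffice whenever an extension exists, and asked whether the constant can be brought below $100$.

We show that $12N+O(1)$ bends suffice and that $(8-o(1))N$ bends can be necessary. We also determine the optimal constant in two cases. It is $4/3$ if $H$ is connected, and it is $8$ if one component of $H$ contains all but $o(N)$ of the vertices and bends.
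\end{abstract}

\section{Introduction}

In an \emph{orthogonal drawing} of a graph, every vertex is a point and every edge is a polygonal curve with axis-parallel segments. The quality of such a drawing is measured above all by its \emph{bends}. For planar drawings, the only ones we consider, bends are well understood as long as nothing is drawn in advance. Their total number can be minimized efficiently for a fixed embedding~\cite{t87}, while minimizing it over all embeddings is NP-hard~\cite{gt01}. A constant number of bends per edge is enough for every planar graph of maximum degree four~\cite{tt89}.

The situation changes when a drawing $\Gamma_H$ of a subgraph $H\subseteq G$ is prescribed and has to be completed to a drawing of $G$. This extension problem is solvable in linear time for topological drawings~\cite{a15} and NP-hard for straight-line drawings~\cite{p06}. For polyline drawings, Pach and Wenger~\cite{pw01} showed that prescribing the positions of all $n$ vertices leads to $\Theta(n)$ bends per edge in the worst case, and Badent et al.~\cite{bdl08} lowered the upper bound to $3n+2$. Chan et al.~\cite{c15} obtained $72|V(H)|$ bends per edge for an arbitrary straight-line drawing $\Gamma_H$. For connected $H$, Mchedlidze and Urhausen~\cite{mu18} gave bounds that are tight up to an additive constant.

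The orthogonal version was introduced by Angelini, Rutter, and Sandhya~\cite{ars20}; see also the journal version~\cite{ars21}. They test in linear time whether an extension exists, and they prove that minimizing its bends is NP-hard. Bhore et al.~\cite{b23} later showed that, for connected $H$, bend minimization is fixed-parameter tractable in the size of the missing part. Concerning the worst case, it is shown in~\cite{ars20} that every extendable instance has an extension with at most $270N$ bends per edge, where $N$ counts the vertices and bends of $\Gamma_H$. That paper asks whether a constant below $100$ is possible.

\paragraph{Contribution and Outline.}
Section~\ref{sec:prelim} collects definitions and tools. In Section~\ref{sec:upper} we answer the above question by showing that
\[
12N-4M+O(1)
\]
bends per edge suffice, even if the embedding is prescribed. Here $M$ is the largest number of vertices and bends in one component of $\Gamma_H$. For connected $H$ and a free embedding we obtain $\frac43N+O(1)$. In Section~\ref{sec:lower} we construct connected instances that need $\frac43N-O(\sqrt N)$ bends on some edge. For every $\varepsilon>0$ we also construct instances that need $(8-\varepsilon)N$ bends, although $N-M$ depends only on $\varepsilon$. Hence the constants $4/3$ and $8$ are optimal for their classes. For unrestricted instances we do not determine the optimal constant; it lies between $8$ and $12$.

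Our upper bound builds on several known ideas. Routing all edges in parallel along a fixed skeleton is due to Pach and Wenger~\cite{pw01}. Treating each face separately and offsetting its boundary follows~\cite{c15,ars20}. Ordering the edges along a curve that crosses each of them only a few times comes from topological book embeddings~\cite{kw02,bdl08}. Two such curves are combined in work on simultaneous embeddings~\cite{ek05} and on untangling systems of curves~\cite{mstw16}. Our gain comes from a short skeleton that passes \emph{through} the components of $H$ and halves their boundaries, and from sending each end of an edge to the nearer end of this skeleton. Statements marked with $(\star)$ are proved in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} is a triple $(G,H,\Gamma_H)$, where $G$ has maximum degree at most four and $\Gamma_H$ is an orthogonal drawing of $H\subseteq G$. An \emph{extension} is an orthogonal drawing of $G$ that agrees with $\Gamma_H$ on $H$. As in~\cite{ars20}, the vertices and edges outside $H$ are called \emph{$G$-vertices} and \emph{$G$-edges}, and the four directions at a vertex are its \emph{ports}. We count bends on $G$-edges only. We subdivide $H$ at its bends, so $\Gamma_H$ has no bends, $N=|V(H)|$, and $M$ is the order of a largest component of $H$. Constants hidden in $O(\cdot)$ are absolute.

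\begin{theorem}[Angelini, Rutter, Sandhya~\cite{ars20}]
\label{thm:ars}
An instance has an extension if and only if $G$ has a planar embedding that extends the embedding of $\Gamma_H$ and in which, between any two edges of $H$ that are consecutive at a vertex, there are no more $G$-edges than free ports.
\end{theorem}

\paragraph{The polygon of a face.}
Let $\Gamma$ be an extension and let $F$ be a face of $\Gamma_H$. Thicken every edge of $H$ by taking its Minkowski sum with a tiny axis-parallel square, and remove the result from $F$. If $F$ is unbounded, also remove the exterior of a large rectangle that encloses $\Gamma$. The closure of what remains is an orthogonal polygon $P$ with holes. The isolated vertices of $H$ that lie in $F$ are interior points of $P$. We perturb the vertical sides of $P$ so that no vertical line contains two of them, or one of them and a vertex of $H$. Between $\Gamma_H$ and $P$, the drawing $\Gamma$ consists only of straight initial pieces of $G$-edges. We call these pieces \emph{stubs}, and their ends on $\partial P$ \emph{terminals}.

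We regard the plane as part of the sphere and count the exterior of $P$ as a hole, the \emph{outer hole}. Thus all holes are closed disks. A hole $c$ is bounded by the offset of one component of $H$, whose order we denote by $n_c$; for the exterior of the large rectangle we set $n_c=0$. Let $p_c$ be the number of corners of $P$ on $c$, and let $r_c$ be the number of those that are reflex in $P$. Then $p_c=2r_c-4$ for an inner hole and $p_c=2r_c+4$ for the outer hole.

\begin{lemma}
\label{lem:reflex}
Every hole $c$ satisfies $3r_c\le 4n_c+4$.
\end{lemma}

\begin{proof}
If $n_c=0$, then $r_c=0$. Otherwise, let the component have $a$ vertices of degree one and $b$ vertices of degree two. These cause at most two reflex corners and at most one reflex corner each, respectively, and other vertices cause none. The component has at least $n_c-1$ edges, so $2(n_c-1)\le a+2b+4(n_c-a-b)$, that is, $3a+2b\le 2n_c+2$. Hence $3r_c\le 6a+3b\le 4n_c+4$. \qed
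\end{proof}

We need two standard tools. The first is a form of the fact that connected Eulerian plane multigraphs have non-crossing Euler tours~\cite{ak79}. The second follows from visibility representations~\cite{rt86,tt86}, in the manner of~\cite{tt89}.

\begin{lemma}[$\star$]
\label{lem:merge}
Consider finitely many disjoint closed disks on the sphere and a nonempty finite set of disjoint arcs, called \emph{connectors}, that meet the disks exactly in their endpoints. Suppose that the union of the disks and connectors is connected and that every disk contains an even number of endpoints. Then the endpoints can be paired by disjoint chords inside the disks so that the chords and connectors form one simple closed curve.
\end{lemma}

\begin{lemma}[$\star$]
\label{lem:box}
Let $G'$ be a graph of maximum degree at most four that is embedded in a disk and meets its boundary only in vertices of degree one. Place these vertices, in the same cyclic order, at arbitrary interior points of one side of an axis-parallel rectangle. Then $G'$ has an orthogonal drawing in the rectangle with the same embedding and $O(1)$ bends per edge.
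\end{lemma}

\section{Realizability with Few Bends}
\label{sec:upper}

The main result of this section is the following.

\begin{theorem}
\label{thm:upper}
If an instance has an extension $\Gamma$, then it has an extension with the same embedding as $\Gamma$ and at most $12N-4M+O(1)$ bends per edge.
\end{theorem}

We keep the stubs of $\Gamma$ and redraw each face separately. So fix a face $F$ with polygon $P$. The construction has three steps.

\begin{enumerate}[Step 1:]
\item Find a closed curve $\Pi$ with few bends that passes through every hole and splits its boundary evenly (Lemma~\ref{lem:tour}). This step ignores the $G$-edges.
\item Color the terminals in the first half of $\Pi$ red and the others blue. Separate the colors in $\Gamma$ by a closed curve $\Sigma$ that crosses each edge at most twice (Lemma~\ref{lem:separate}).
\item Draw the two sides of $\Sigma$ in two small boxes at the ends of $\Pi$. Connect the boxes to each other and to the terminals along $\Pi$. Every edge then makes at most two full trips and two half trips.
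\end{enumerate}

\subsection{A Tour through the Holes}

A horizontal side of $P$ is a \emph{ceiling} if $P$ lies below it, and a \emph{floor} otherwise. From every reflex corner that is an endpoint of a ceiling, draw a vertical segment down to the next floor, and call it a \emph{cut}. Each reflex corner belongs to exactly one horizontal side. So, after possibly reflecting the instance, the number $q$ of cuts satisfies
\begin{equation}
\label{eq:cuts}
2q\le \sum_c r_c .
\end{equation}
The cuts divide $P$ into \emph{cells}, one per ceiling. A cell consists of the points that see its ceiling vertically above them. Each cut separates the cell of the ceiling at which it starts, its \emph{low} cell, from a cell with a higher ceiling, its \emph{high} cell.

Fix a tiny $\delta>0$. The \emph{bus} of a cell is the rectangle of its points at distance between $\delta$ and $2\delta$ below its ceiling. A \emph{link} across a cut leaves the bus of the low cell horizontally through the cut, turns upward just after the cut, and ends on the bottom side of the bus of the high cell. Several links across one cut run in parallel. A link has one vertical segment, and the next lemma shows that passing through a bus costs no further one.

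\begin{lemma}[$\star$]
\label{lem:bus}
Suppose that vertical segments end on the top and bottom sides of a bus, and horizontal segments end on its left and right sides. Suppose that their ends are paired by disjoint chords, none of which has both ends on the same vertical side. Then, after adjusting the heights of the horizontal segments without changing their order, the chords can be replaced by disjoint paths, each consisting of prolongations of its two segments and at most one horizontal segment.
\end{lemma}

For each hole $c$ we choose two points in the interiors of different horizontal sides, its \emph{tips}, so that the $p_c/2$ vertical sides are split as evenly as possible between the two boundary arcs joining the tips. Each arc then has at most $2\lceil p_c/4\rceil$ corners. For an inner hole, we put one tip on a bottommost side $s_c$ of $c$. The $x$-coordinates of the tips are chosen to differ from each other and from those of all vertical sides and all vertices of $H$.

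A \emph{tour} is a simple closed curve on the sphere with the following properties. It meets each hole in a single arc that joins the two tips. Its part in $P$ consists of orthogonal paths that begin and end with vertical segments. Finally, every isolated vertex in $P$ lies in the interior of a horizontal segment of the tour that contains no other isolated vertex.

\begin{lemma}
\label{lem:tour}
If $P$ contains $\iota$ isolated vertices, then there is a tour with at most $\sum_c(2r_c-4)+4\iota+6$ bends in $P$.
\end{lemma}

\begin{proof}
Let $g$ be the number of holes, including the outer one. For an inner hole $c$, both ends of $s_c$ are reflex corners; let $d_c$ and $d_c'$ be the cuts that start there. Each of them ends on the outer hole or on an inner hole that reaches strictly lower than $c$. We use twice that the complement of disjoint disks, joined by disjoint arcs in the pattern of a forest, is connected.
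\begin{enumerate}[(a)]
\item The holes and the cuts $d_c$ form a tree. Hence any two cells are connected by a sequence of steps across cuts that are not of the form $d_c$.
\item Open a narrow slit through every hole from tip to tip. An inner hole $c$ falls into two disks; $d_c$ starts on one of them and $d_c'$ on the other. Every disk thus has at most one outgoing cut, and following outgoing cuts never closes a cycle. So the disks and the cuts $d_c,d_c'$ form a forest. Hence any two cells are connected by steps through slits and across cuts that are not of the form $d_c$ or $d_c'$.
\end{enumerate}

We apply Lemma~\ref{lem:merge} to the buses, with three kinds of connectors.

For each hole, take an arc through it from tip to tip, and prolong it vertically from both tips to the buses of their cells.

For each isolated vertex, take a tiny horizontal segment centered at it, and join both its ends vertically to the bus of its cell. If several isolated vertices of a cell have the same $x$-coordinate, the lower ones get the longer segments.

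The remaining connectors are links. The number of cells with an odd number of tips is even. Pair these cells, join each pair by a path as in~(a), and let $J$ be the set of cuts that are used an odd number of times. Put one link across each cut in $J$. Put two links across each cut that is neither in $J$ nor of the form $d_c$ or $d_c'$. Then $d_c$ has no link and $d_c'$ has at most one, so there are at most $2q-3(g-1)$ links.

The connectors are disjoint by general position. Every bus has an even number of endpoints by the choice of $J$, and the system is connected by~(b). Lemma~\ref{lem:merge} therefore yields a simple closed curve. If a chord has both ends on the same vertical side of a bus, then it joins the two links of one cut. We delete this chord and instead join the vertical segments of the two links by a horizontal segment at their lower ends. We realize all other chords by Lemma~\ref{lem:bus}.

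The result is a tour with $v\le 2q-3(g-1)+2g+2\iota$ vertical segments in $P$. Its part in $P$ consists of $g$ paths that begin and end vertically, so it has $2v-2g\le 4q-4g+4\iota+6$ bends. The lemma follows from~\eqref{eq:cuts}. \qed
\end{proof}

\subsection{Separating the Terminals}

Let $\Pi$ be the tour from Lemma~\ref{lem:tour}. We enclose each isolated vertex in $P$ in a tiny square and remove its interior from $P$. From now on these \emph{squares} also count as holes, with $n_c=1$ and with stubs and terminals as before. The tips of a square are the points where $\Pi$ meets its vertical sides; we shift $\Pi$ slightly so that they are not terminals.

Let $G_F$ be the part of $\Gamma$ in $P$. This is a plane graph whose vertices are the terminals and the $G$-vertices in $F$. We add auxiliary edges to $G_F$, drawn as arbitrary curves that end at $G$-vertices or at new terminals, until the union $U$ of $G_F$ and the hole boundaries is connected.

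\begin{lemma}
\label{lem:separate}
Split the boundary of every hole, at two points that are not terminals, into a red arc and a blue arc. Then there is a simple closed curve $\Sigma$ that meets each hole in a single arc joining these two points, avoids the vertices of $G_F$, crosses each edge of $G_F$ at most twice, and has all red arcs on one side and all blue arcs on the other.
\end{lemma}

\begin{proof}
Color the $G$-vertices red; terminals have the color of their arc. Mark one point on each edge whose ends have different colors, and two points on every other edge. Extend the coloring along the edges so that it changes exactly at the marked points.

Since $U$ is connected, its faces in $P$ are open disks. Choose a closed disk in each of them. Draw disjoint connectors between these disks: one across each marked point, and one through each hole via its two splitting points. Along the boundary walk of a face, the color changes exactly where a connector enters the face. So each disk has an even number of endpoints. The system is connected because $P$ is connected and every edge is crossed by a connector.

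Let $\Sigma$ be the curve given by Lemma~\ref{lem:merge}. Along the connected set $U$, both the color and the side of $\Sigma$ change exactly at the crossings with $\Sigma$. Hence the two colors are the two sides. \qed
\end{proof}

\subsection{Routing the Edges}

\begin{proof}[of Theorem~\ref{thm:upper}]
Among the holes that are not squares, let $c_0$ maximize $n_c$. Traverse $\Pi$ starting from $c_0$, and let $c_1,\dots,c_h$ be the other holes in the order in which they are met. Each hole now has an \emph{entry tip} and an \emph{exit tip}. Put $w_c=0$ for a square and $w_c=2\lceil p_c/4\rceil+2$ for every other hole. Let
\[
N_F=\sum_c n_c \qquad\text{and}\qquad \ell=4N_F-\tfrac43n_{c_0}+10 .
\]
We claim that
\begin{equation}
\label{eq:ell}
\operatorname{bends}(\Pi)+\sum_{j=1}^h w_{c_j}\le \ell
\qquad\text{and}\qquad w_{c_0}\le \ell/2+2 .
\end{equation}
By Lemmas~\ref{lem:reflex} and~\ref{lem:tour}, an inner hole $c\ne c_0$ that is not a square contributes
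\[
(2r_c-4)+2\lceil r_c/2\rceil=2\lceil 3r_c/2\rceil-4\le 4n_c
\]
to the first sum. If the outer hole is not $c_0$, it contributes at most $4n_c+4$. A square contributes $4=4n_c$, and $c_0$ contributes $2r_{c_0}-4\le\frac83n_{c_0}$. Together with the additive $6$ of Lemma~\ref{lem:tour}, this gives the first inequality. The second follows from $w_{c_0}\le r_{c_0}+5\le\frac43n_{c_0}+7$.

\paragraph{Colors.}
For a terminal $t$ on $c_j$ with $j\ge1$, let $\lambda(t)$ be the sum of three terms:
\begin{itemize}
\item the number of bends of $\Pi$ before $c_j$;
\item $w_{c_1}+\dots+w_{c_{j-1}}$;
\item unless $c_j$ is a square, the number of corners that precede $t$ on the boundary arc from the entry tip to the exit tip that contains $t$.
\end{itemize}
Color $t$ red if $\lambda(t)\le\ell/2$, and blue otherwise. The function $\lambda$ is nondecreasing along both arcs from the entry tip to the exit tip. So the boundary of $c_j$ splits into a red arc, containing the entry tip and the red terminals, and a blue arc, containing the exit tip and the blue terminals. On $c_0$, the blue arc is a tiny arc around the entry tip, and all terminals are red.

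Take $\Sigma$ from Lemma~\ref{lem:separate} and orient it with the red side on its left. Starting from $c_0$, write down the list $\Lambda$ of the holes $c_1,\dots,c_h$ and the crossings with $G_F$, in the order in which $\Sigma$ meets them. The two sides of $\Sigma$, with the holes removed, are a \emph{red disk} and a \emph{blue disk}. The boundary of each contains all crossings and the terminals of its color.

\paragraph{Tracks.}
Place a small rectangle, the \emph{red box}, on the first segment of $\Pi$, and another one, the \emph{blue box}, on the last segment. We draw disjoint orthogonal paths, called \emph{tracks}. Each crossing gets a track between the two boxes, and each terminal gets a track to the box of its color.

The tracks follow $\Pi$ as a narrow bundle of parallel copies, ordered from right to left according to $\Lambda$. The tracks of the terminals of $c_j$ take the place of $c_j$ in this order. Among themselves, those of one color are ordered as their terminals appear on the arc of that color, from the point where $\Sigma$ enters $c_j$ to the point where it leaves. Since $\Pi$ crosses $c_j$ from the red arc to the blue arc, this is also their order from right to left. It remains to describe the tracks near the holes.

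Suppose that $c_j$, $j\ge1$, is not a square. At the entry tip, the tracks of items that precede $c_j$ in $\Lambda$ turn right, follow the boundary of $c_j$, and turn back into the bundle at the exit tip. The tracks of later items do the same on the left. This costs at most $w_{c_j}$ bends. Between these two groups, the red tracks of $c_j$ fan out from the entry tip along the red arc to their terminals. Likewise, the blue tracks of $c_j$ run along the blue arc to the exit tip and join the bundle. The two arcs do not overlap and the orders agree. So no crossings arise if tracks that follow the boundary for longer keep a larger distance from it.

If $c_j$ is a square, then it is the only hole on its horizontal segment of $\Pi$. We choose the heights of the tracks on this segment so that earlier items pass straight by on the right and later items on the left. The tracks of $c_j$ reach their terminals with $O(1)$ additional bends.

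Finally, the tracks of the terminals of $c_0$ leave the red box on the same side as the bundle, at its two margins. They turn back around the box and fan out from the exit tip of $c_0$ along the red arc.

By~\eqref{eq:ell}, the track of a crossing has at most $\ell$ bends. The track of a terminal $t$ on $c_j$, $j\ge1$, has at most $\lambda(t)+O(1)$ bends if $t$ is red, and at most $\ell-\lambda(t)+O(1)$ bends if $t$ is blue. The track of a terminal on $c_0$ has at most $w_{c_0}+O(1)$ bends. Thus every terminal track has at most $\ell/2+O(1)$ bends.

\paragraph{Boxes.}
By construction, the tracks meet each box in the cyclic order in which the corresponding points appear around the disk of the same color. Using Lemma~\ref{lem:box}, we draw the content of each disk, without the auxiliary edges, in its box. The lemma preserves the embedding, so the auxiliary edges could be put back as arbitrary curves. The connected graph $U$ then has its original rotation system, and the outer hole is still the unbounded one. Hence the embedding is unchanged. We now erase the auxiliary edges and their tracks.

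A $G$-edge in $F$ consists of at most two stubs, two terminal tracks, two crossing tracks, and three pieces inside boxes. It therefore has at most
\[
3\ell+O(1)=12N_F-4n_{c_0}+O(1)
\]
bends. If a largest component of $H$ is incident to $F$, then $n_{c_0}\ge M-1$ and $N_F\le N$. Otherwise $N_F\le N-M$. In both cases the bound is at most $12N-4M+O(1)$. \qed
\end{proof}

The proof uses $\Gamma$ only through its embedding and the ports of its edges, and each step can be carried out in polynomial time.

If $H$ is connected, no tour is needed. We can route the edges through the buses so that each of them crosses each cut at most once, at the price of possibly changing the embedding.

\begin{theorem}[$\star$]
\label{thm:connected}
If $H$ is connected and the instance has an extension, then it has an extension with at most $\frac43N+O(1)$ bends per edge.
\end{theorem}

\section{Instances that Require Many Bends}
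\label{sec:lower}

Our lower bounds hold for all extensions, whatever their embedding. Both use the following gadget, with parameters $k,m\ge3$.

For $j=0,\dots,k$, \emph{rail} $j$ is a horizontal path at height $3j$ from $x=0$ to $x=2m+2$. Its inner vertices lie at the $m$ integers $x\in[1,2m]$ with $x\equiv j\pmod 2$. Each inner vertex has two \emph{teeth}, which are pendant edges of length $2$ pointing up and down. A rail with its teeth has $3m+2$ vertices. \emph{Corridor} $j$ is the region between rails $j-1$ and $j$.

At each integer $x\in[1,2m]$, the midline $y=3j-\frac32$ of corridor $j$ is blocked by a tooth, alternately from above and from below. An edge that runs through the corridor must therefore cross the midline in each of the $2m-1$ open strips between consecutive teeth. Each such crossing needs its own vertical segment. So an edge that runs through corridors $t$ times in total has at least
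\begin{equation}
\label{eq:corridor}
2t(2m-1)-2
\end{equation}
bends.

\begin{theorem}
\label{thm:lower-connected}
There are arbitrarily large extendable instances with $H$ connected in which every extension has an edge with $\frac43N-O(\sqrt N)$ bends.
\end{theorem}

\begin{proof}
Take $k=m$ and add vertical walls at $x=-1$ and $x=2m+3$. Attach rails $0$ and $k$ to both walls, and the other rails alternately to the left and to the right wall. Then $N=3m^2+O(m)$. The only $G$-edge joins the end of a tooth in corridor $1$ to the end of a tooth in corridor $k$. It can be drawn, and it must run through corridors $2,\dots,k-1$. By~\eqref{eq:corridor}, it has at least $4m^2-O(m)$ bends. \qed
\end{proof}

A bounded number of additional vertices, in separate components, can force an edge to run through the corridors almost six times as often.

\begin{theorem}
\label{thm:lower}
For every $\varepsilon>0$ there are a constant $C$ and arbitrarily large extendable instances with $N-M\le C$ in which every extension has an edge with at least $(8-\varepsilon)N$ bends. This holds even if $H$ is a forest, $V(H)=V(G)$, and the $G$-edges form a matching.
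\end{theorem}

\begin{proof}
Let $k\ge3$ be odd. Put $K=3(k-1)$, and define $t_0=1$ and $t_{j+1}=Kt_j+1$. Join the right ends of the rails by a vertical path. This gives a tree $H_0$ with $(k+1)(3m+2)$ vertices, in which the corridors are dead ends.

A \emph{hub} is a tiny horizontal path with $1+3(k+2)$ inner vertices, each of which has a pendant edge pointing down. So only the upper port of an inner vertex is free. The first inner vertex is the \emph{root}, and the others form three groups of $k+2$ consecutive vertices. All hubs are components of $H$, and they are placed in the corridors with $2m+1<x<2m+2$.

To \emph{expand} a hub, we do the following for each of its three groups. We join the first and the last vertex of the group by a $G$-edge, called a \emph{loop}. The cycle formed by the loop and the path of the group is a \emph{petal}. We then create $k$ new hubs, one in each corridor, and join their roots by $G$-edges to the $k$ other vertices of the group. These are the hubs \emph{inside} the petal, and their petals, if any, are its \emph{children}. The \emph{height} of a petal is the number of generations of petals below it.

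We start with one hub and expand generation by generation, until the petals of the first hub have height $Kt_K$. The number $C$ of vertices in all hubs depends only on $k$. We can embed $G$ by nesting the hubs inside their petals, with every $G$-edge in the position of the free upper port. Since $H$ is a forest, Theorem~\ref{thm:ars} shows that the instance is extendable.

Consider any extension. Choose $\xi\in(2m,2m+1)$ so that no vertical segment has $x$-coordinate $\xi$. The segment across a corridor at $x=\xi$ is a \emph{door}, and the part of the corridor to its right is a \emph{room}. On the sphere, the complement of $H_0$, the doors, and the rooms is the \emph{hall}; it contains no vertex. We will show that some loop has $K$ arcs in the hall, each joining two different doors. Such an arc runs through two corridors. By~\eqref{eq:corridor}, the loop then has at least $12(k-1)(2m-1)-2$ bends, while $N=(k+1)(3m+2)+C$. As $m\to\infty$, the ratio tends to $8(k-1)/(k+1)$, and the theorem follows by taking $k$ large.

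The rest of the argument is topological. An arc in the hall with both ends on the same door cuts off a disk without vertices. We push such arcs through their doors, innermost first. This does not change the arcs between different doors. So we may assume that every arc in the hall joins two different doors. Suppose, for a contradiction, that every loop has fewer than $K$ such arcs.

The \emph{disk} of a petal is the side of it that contains the hubs inside the petal. Since all $G$-edges use upper ports, these $k$ hubs do lie on one side, and the rest of the petal's own hub lies on the other. It follows that the three petals of a hub have disjoint disks, and that the disk of a child lies in the disk of its parent. Some petal of the first hub has a disk that avoids $H_0$. From now on we consider only this petal and its descendants.

The doors cut the disk of a petal $\pi$ along \emph{chords} into \emph{regions}. Let $T_\pi$ be the tree whose nodes are the regions and whose edges are the chords. Each edge joins a region in a room to a region in the hall. The number of chords equals the number of arcs of the loop in the hall, so $T_\pi$ has fewer than $K$ edges.

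If $\sigma$ is $\pi$ or a descendant of $\pi$, then each region and each chord of $\sigma$ lies in one of $\pi$. This defines a homomorphism $T_\sigma\to T_\pi$, and these homomorphisms are compatible with composition. We denote the image by $I(\pi,\sigma)$. It is a subtree of $T_\pi$, and it can only shrink when $\sigma$ is replaced by a descendant.

Given disjoint segments $X_1,X_2,X_3$, a \emph{tripod} in a petal consists of three internally disjoint arcs from a common point to $X_1$, $X_2$, and $X_3$. Apart from their final points, the arcs must lie in the interior of the disk of the petal and avoid the segments.

\begin{myclaim}
\label{cl:tripod}
For any three disjoint segments, one of the three petals of an expanded hub contains no tripod.
\end{myclaim}

Otherwise, contracting the segments would turn the three tripods into a plane drawing of $K_{3,3}$.

Call a pair $(\pi,\sigma)$ \emph{$t$-stable} if $\sigma$ has height at least $t$ and $I(\pi,\tau)=I(\pi,\sigma)$ for every descendant $\tau$ at most $t$ generations below $\sigma$.

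\begin{myclaim}
\label{cl:stable}
If $\pi$ has height at least $Kt$, then $(\pi,\sigma)$ is $t$-stable for some $\sigma$ at most $(K-1)t$ generations below $\pi$.
\end{myclaim}

Indeed, start with $\sigma=\pi$. As long as the pair is not $t$-stable, replace $\sigma$ by a petal at most $t$ generations below it that has a smaller image. This can happen at most $K-1$ times.

\begin{myclaim}
\label{cl:path}
There is a $1$-stable pair $(\pi,\sigma)$ such that $I(\pi,\sigma)$ is a path.
\end{myclaim}

To see this, let $(\pi,\sigma)$ be $t_{j+1}$-stable, and suppose that $I=I(\pi,\sigma)$ has a node with three incident chords $X_1,X_2,X_3$. By Claim~\ref{cl:tripod}, some child $\pi'$ of $\sigma$ contains no tripod for them. Hence no node of $T_{\pi'}$ has three incident edges that are mapped to $X_1$, $X_2$, and $X_3$. The petal $\pi'$ has height at least $Kt_j$. So Claim~\ref{cl:stable} gives a $t_j$-stable pair $(\pi',\sigma')$, with $\sigma'$ at most $t_{j+1}$ generations below $\sigma$. By stability, $I(\pi,\sigma')=I$, so the homomorphism $T_{\pi'}\to T_\pi$ maps $I(\pi',\sigma')$ onto $I$. By the choice of $\pi'$, it does not do so isomorphically. Thus $I(\pi',\sigma')$ has more edges than $I$.

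Now start with a $t_K$-stable pair, which exists by Claim~\ref{cl:stable}, and repeat this step as long as the image is not a path. After $K$ steps the image would have at least $K$ edges, which is impossible. This proves Claim~\ref{cl:path}.

Let $(\pi,\sigma)$ be as in Claim~\ref{cl:path}, and let $I=I(\pi,\sigma)$. The $k$ hubs inside $\sigma$ lie in different rooms, and hence in $k$ distinct, pairwise non-adjacent nodes of the path $I$. So $I$ has length at least $2(k-1)$, and the node of the median hub $u$ has distance at least $k-1$ from both ends of $I$. Let $X_1$ and $X_2$ be the first and the last chord of $I$, and let $X_3$ be the horizontal path of $u$. By Claim~\ref{cl:tripod}, some petal $\tau$ of $u$ contains no tripod for them. By stability, $I(\pi,\tau)=I$.

Let $\rho$ be the region of $\tau$ that borders on $X_3$. Remove $X_1$ and $X_2$ from the interior of the disk of $\tau$, and let $Z$ be the component that contains $\rho$. As there is no tripod, $Z$ does not border on both $X_1$ and $X_2$; say it does not border on $X_2$. Take a shortest path in $T_\tau$ that starts at $\rho$ and ends with an edge mapped to $X_2$. This path must leave $Z$ earlier, through an edge mapped to $X_1$. Its image is therefore a walk in $I$ that starts at the node of $u$, visits one end of $I$, and then visits the other end. The walk has length at least $(k-1)+2(k-1)=K$. So $T_\tau$ has at least $K$ edges, a contradiction. \qed
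\end{proof}

Combining Theorems~\ref{thm:upper}--\ref{thm:lower}, we obtain the following.

\begin{corollary}
Consider the smallest constant $\gamma$ such that $(\gamma+o(1))N$ bends per edge suffice for all extendable instances in a given class. Then $\gamma=4/3$ if $H$ is connected, $\gamma=8$ if $N-M=o(N)$, and $8\le\gamma\le12$ for the class of all instances.
\end{corollary}

\section{Conclusions}

We showed that every extendable partial orthogonal drawing can be extended with $12N+O(1)$ bends per edge. We also found the optimal constant when the predrawn graph is connected and when it has one dominant component.

The following questions remain open. 1) What is the optimal constant for arbitrary instances? The gap between $8$ and $12$ is due to the term $\sum_j w_{c_j}$ in~\eqref{eq:ell}, the cost of passing the components other than the largest one. 2) The constant $C$ in Theorem~\ref{thm:lower} grows very quickly as $\varepsilon$ decreases. What is the optimal constant when $H$ has two or three components? 3) How far can the bound of $72|V(H)|$ for polyline extensions~\cite{c15} be reduced by similar methods?

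\begin{thebibliography}{99}

\bibitem{ak79}
Abrham, J., Kotzig, A.: Construction of planar Eulerian multigraphs. In: Proc.\ 10th Southeastern Conference on Combinatorics, Graph Theory and Computing (1979)

\bibitem{a15}
Angelini, P., Di Battista, G., Frati, F., Jel\'{\i}nek, V., Kratochv\'{\i}l, J., Patrignani, M., Rutter, I.: Testing planarity of partially embedded graphs. ACM Trans. Algorithms \textbf{11}(4), 32:1--32:42 (2015)

\bibitem{ars20}
Angelini, P., Rutter, I., Sandhya, T.P.: Extending partial orthogonal drawings. In: GD 2020. LNCS, vol.~12590, pp. 265--278. Springer (2020). arXiv:2008.10280

\bibitem{ars21}
Angelini, P., Rutter, I., Sandhya, T.P.: Extending partial orthogonal drawings. J. Graph Algorithms Appl. \textbf{25}(1), 581--602 (2021)

\bibitem{bdl08}
Badent, M., Di Giacomo, E., Liotta, G.: Drawing colored graphs on colored points. Theor. Comput. Sci. \textbf{408}, 129--142 (2008)

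\bibitem{b23}
Bhore, S., Ganian, R., Khazaliya, L., Montecchiani, F., N\"ollenburg, M.: Extending orthogonal planar graph drawings is fixed-parameter tractable. In: SoCG 2023, pp. 18:1--18:16 (2023)

\bibitem{c15}
Chan, T.M., Frati, F., Gutwenger, C., Lubiw, A., Mutzel, P., Schaefer, M.: Drawing partially embedded and simultaneously planar graphs. J. Graph Algorithms Appl. \textbf{19}(2), 681--706 (2015)

\bibitem{ek05}
Erten, C., Kobourov, S.G.: Simultaneous embedding of planar graphs with few bends. J. Graph Algorithms Appl. \textbf{9}(3), 347--364 (2005)

\bibitem{gt01}
Garg, A., Tamassia, R.: On the computational complexity of upward and rectilinear planarity testing. SIAM J. Comput. \textbf{31}(2), 601--625 (2001)

\bibitem{gy80}
Guibas, L.J., Yao, F.F.: On translating a set of rectangles. In: STOC 1980, pp. 154--160 (1980)

\bibitem{kw02}
Kaufmann, M., Wiese, R.: Embedding vertices at points: Few bends suffice for planar graphs. J. Graph Algorithms Appl. \textbf{6}(1), 115--129 (2002)

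\bibitem{mstw16}
Matou\v{s}ek, J., Sedgwick, E., Tancer, M., Wagner, U.: Untangling two systems of noncrossing curves. Israel J. Math. \textbf{212}, 37--79 (2016)

\bibitem{mu18}
Mchedlidze, T., Urhausen, J.: $\beta$-stars or on extending a drawing of a connected subgraph. In: GD 2018. arXiv:1808.10366

\bibitem{pw01}
Pach, J., Wenger, R.: Embedding planar graphs at fixed vertex locations. Graphs Combin. \textbf{17}, 717--728 (2001)

\bibitem{p06}
Patrignani, M.: On extending a partial straight-line drawing. Int. J. Found. Comput. Sci. \textbf{17}(5), 1061--1070 (2006)

\bibitem{rt86}
Rosenstiehl, P., Tarjan, R.E.: Rectilinear planar layouts and bipolar orientations of planar graphs. Discrete Comput. Geom. \textbf{1}, 343--353 (1986)

\bibitem{t87}
Tamassia, R.: On embedding a graph in the grid with the minimum number of bends. SIAM J. Comput. \textbf{16}(3), 421--444 (1987)

\bibitem{tt86}
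Tamassia, R., Tollis, I.G.: A unified approach to visibility representations of planar graphs. Discrete Comput. Geom. \textbf{1}, 321--341 (1986)

\bibitem{tt89}
Tamassia, R., Tollis, I.G.: Planar grid embedding in linear time. IEEE Trans. Circuits Syst. \textbf{36}(9), 1230--1234 (1989)

\end{thebibliography}

\appendix
\section*{Appendix: Omitted Proofs}

\begin{proof}[of Lemma~\ref{lem:merge}]
Every non-crossing pairing yields a family of disjoint simple closed curves. Choose one with the fewest curves, and suppose that there are at least two. By connectivity, some disk contains chords of different curves. Then two chords of different curves bound a common region of this disk. Replace them by the other non-crossing pairing of their four ends, drawn through this region. This merges the two curves, a contradiction. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:box}]
We may assume that the prescribed side is the bottom side. Contract the boundary of the disk to a vertex $s$ and subdivide every edge twice. This gives a simple graph on the sphere. Add vertices and edges to make it a triangulation. As the outer face, choose a face at $s$ that lies in the angle corresponding to the top side of the rectangle.

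A biconnected plane graph with a vertex $s$ on its outer face has a visibility representation with the same embedding in which $s$ is bottommost~\cite{rt86,tt86}. In it, vertices are disjoint horizontal bars, and edges are disjoint vertical segments that meet only the bars of their ends. Take such a representation and erase what was added in the triangulation step. The edges at $s$ reach its bar in the prescribed order. Monotone changes of the two coordinates fit the representation into the rectangle, with the bar of $s$ on the bottom side and these edges ending at the prescribed points.

Every other bar meets at most four edges. Inside a thin rectangle around the bar, replace it by a point joined orthogonally to these edges. Up to monotone changes of the coordinates there are only finitely many configurations, so this takes $O(1)$ bends. Each edge of $G'$ consists of three vertical segments and meets at most four bars, and hence has $O(1)$ bends. \qed
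\end{proof}

\begin{proof}[of Lemma~\ref{lem:bus}]
Bulge the top and bottom sides of the bus outward, keeping the $x$-coordinates, and draw the chords as straight segments in the resulting convex region. They are pairwise disjoint. Say that one chord is \emph{below} another if some vertical line meets both, the former at a lower point. For disjoint segments this relation is acyclic~\cite{gy80}. Replace each chord by a horizontal segment in the bus with the same $x$-range, at distinct heights that respect the relation. This keeps the order of the ends on the left and right sides.

Consider a chord with an end on the top side. Every other chord that meets the vertical line through this end is below it. So the vertical segment at this end can be prolonged down to the new horizontal segment without a crossing. Ends on the bottom side are symmetric. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:connected}]
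By Theorem~\ref{thm:upper} we may assume that $N\ge2$. Fix an extension and a face $F$, and define $P$, its cuts, and $G_F$ as in Section~\ref{sec:upper}, without auxiliary edges. All terminals lie on one hole $c$, and $G_F$ is embedded in the complement of $c$ in the sphere, which is a disk. If $F$ is bounded, let $P'=P$. Otherwise, obtain $P'$ by cutting $P$ open along the cut $d_c$ from the proof of Lemma~\ref{lem:tour}. In both cases $P'$ is a disk, and the terminals appear on its boundary in the same cyclic order as on $c$.

Using Lemma~\ref{lem:box}, draw each component of $G_F$ that contains a $G$-vertex in a small box in the free space between $\Gamma_H$ and $P$. If the component has terminals $t_1,\dots,t_a$ in cyclic order, place one side of its box on $\partial P$ immediately before $t_1$. Let the corresponding edges leave the box at points $u_a,\dots,u_1$, in this order. It remains to join each $u_j$ to $t_j$, and to draw the edges that join two terminals. Terminals of different components do not interleave, so these pairs form a non-crossing matching on $\partial P'$.

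Map $P'$ to a round disk in which the cuts are straight chords, and draw the matching by straight chords as well. This gives disjoint curves in $P'$, each crossing each cut at most once. Replace every crossing by a link. Join every end of a curve to the bus of its cell by a vertical segment. If the end lies on a vertical side, first step out horizontally by a tiny distance; along one vertical line, lower ends and links step out further than higher ones.

These paths reach each bus in the cyclic order in which the corresponding points appear around the cell. No curve crosses a cut twice, so Lemma~\ref{lem:bus} applies in every bus. Each curve now has at most $q+2$ vertical segments, and each $G$-edge contains at most one curve. By~\eqref{eq:cuts} and Lemma~\ref{lem:reflex}, every $G$-edge has at most $2q+O(1)\le r_c+O(1)\le\frac43N+O(1)$ bends. \qed
\end{proof}

\end{document}
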